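# A short proof of the Bernstein–von Mises theorem for sparse regression with unknown symmetric errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chae, Lin and Dunson obtained a semiparametric Bernstein–von Mises theorem for high-dimensional regression, with a spike-and-slab prior on the coefficients and a Dirichlet mixture prior on the error density. We give a short, self-contained proof that uses no uniform likelihood expansion, no entropy bound for densities and no Hellinger contraction theory. It weakens the sparsity condition from $(s_n\log p)^6=O(n^{1-\xi})$ to $(s_n\log p)^3=o(n)$, and it also yields the coefficient rates and the selection theorem. We correct the centring of the Gaussian components for models that omit a true variable, and show that the correction is necessary.

## 1. Setting and results

### Model and prior

We observe $Y=X\theta_0+\varepsilon\in\mathbb R^n$, where $X$ is a fixed $n\times p$ matrix and the $\varepsilon_i$ are i.i.d. with density $\eta_0$. Let $P_{\theta,\eta}$ be the law of $Y$ under $(\theta,\eta)$, and put $P_0=P_{\theta_0,\eta_0}$.

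We write $|\cdot|$ for Euclidean norm or cardinality, and $\|P-Q\|=\int|dP-dQ|$. The support of $\theta$ is $S_\theta$, with $S_0=S_{\theta_0}$ and $s_0=|S_0|$. Let $H_S$ be the orthogonal projection onto the span of the columns $X_S$, and let
$$\psi(s)=\inf\bigl\{|X\beta|/(\sqrt n\,|\beta|):\ 0<|S_\beta|\le s\bigr\}.$$

Fix $M>0$ and $0<\sigma_1<\sigma_2$. For $\omega=(z,\sigma)\in\Omega=[-M,M]\times[\sigma_1,\sigma_2]$, let $\varphi_\omega$ be the $N(z,\sigma^2)$ density. For a probability measure $G$ on $\Omega$ put $f_G=\int\varphi_\omega\,dG(\omega)$. Let $\mathcal H$ be the set of even densities of this form.

Under the prior $\Pi$, the parameters $\theta$ and $\eta$ are independent.

- To draw $\theta$, draw a size from $\pi_p$, then a uniformly random support of that size, then independent nonzero coordinates with density $\frac\lambda2e^{-\lambda|t|}$.
- To draw $\eta$, put $\eta(y)=\{f_G(y)+f_G(-y)\}/2$. Here $G$ is a Dirichlet process whose base measure has a continuous positive density on $\Omega$.

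We make the standing assumptions of [1] and those of its Theorem 3.2. The density $\eta_0\in\mathcal H$ is fixed and, for positive constants $L,\alpha,A_1,\dots,A_4$,
$$\begin{gathered}
|X_{ij}|\le L,\qquad p\ge n^\alpha,\qquad A_1p^{-A_3}\le\frac{\pi_p(s)}{\pi_p(s-1)}\le A_2p^{-A_4}\quad(1\le s\le p),\\
\sqrt n/p\le\lambda\le\sqrt{n\log p},\qquad \lambda\|\theta_0\|_1=O(s_0\log p),\qquad s_0\log p=o(n).
\end{gathered}\tag{A}$$

### The theorem

Put
$$\rho_\eta=-\eta'/\eta,\qquad \rho=\rho_{\eta_0},\qquad v=\int\rho^2\eta_0,\qquad \bar s=\max\{s_0,(\log n)^2\},\qquad m=\bar s\log p.$$
Functions act on vectors coordinatewise. Let $w_S=\Pi(S_\theta=S\mid Y)$. Let $N_S$ be the law on $\mathbb R^p$ under which $\theta_{S^c}=0$ and
$$\theta_S\sim N\bigl(\hat\theta_S,(vX_S^TX_S)^{-1}\bigr),\qquad \hat\theta_S=(X_S^TX_S)^{-1}X_S^T\{X\theta_0+\rho(\varepsilon)/v\}.\tag{1}$$
If $X_S^TX_S$ is singular, $N_S$ may be any probability measure. Limits of random quantities are in $P_0$-probability. The quantities in the theorem are bounded, so they also converge in mean.

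**Theorem 1.** Assume (A).

**(a)** There is $K>1$ such that $\Pi(|S_\theta|>K\bar s\mid Y)\to0$.

**(b)** There is $C$ such that $\Pi(|X(\theta-\theta_0)|^2>Cm\mid Y)\to0$.

Fix any $K$ as in (a), put $s_n=2K\bar s$, and assume also
$$(s_n\log p)^3=o(n),\qquad \lambda\sqrt{s_n/n}\to0,\qquad \liminf\psi(s_n)>0.\tag{B}$$

**(c) Bernstein–von Mises.**
$$\Bigl\|\Pi(\theta\in\cdot\mid Y)-\sum_Sw_SN_S\Bigr\|\to0.$$

**(d) Selection.** There is $K_{\rm sel}$, depending only on $\eta_0$, such that $\Pi(S_\theta\supsetneq S_0\mid Y)\to0$ whenever $A_4>K_{\rm sel}$.

### Previous results

Part (c) is the main theorem of Chae, Lin and Dunson [1, Theorem 3.5], with the centring corrected as explained below. Part (d) is their Theorem 3.6. For both they assume the stronger conditions
$$(s_n\log p)^6=O(n^{1-\xi})\text{ for some }\xi>0,\qquad \lambda s_n\sqrt{\log p/n}\to0,\qquad \liminf\psi(s_n)>0.$$
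Part (a) is their Theorem 3.2. Parts (a) and (b) give the three rates in their Corollary 3.2, by the definitions of the compatibility number and of $\psi$.

All comparisons refer to the arXiv version of [1]. That version announces improved results in the journal version, which I have not seen.

Lee, Chae and Lin [2] treat a different mixture prior and a larger class of errors, neither of which is considered here. They simplify the contraction argument. Their Bernstein–von Mises proof still uses a likelihood expansion and a score bound that are uniform in $\eta$, and it assumes at least $s_n^6(\log p)^{11}=o(n^{1-\xi})$.

**The centring.** In [1], component $S$ is centred at
$$\check\theta_S=\theta_{0,S}+(vX_S^TX_S)^{-1}X_S^T\rho(\varepsilon).$$
This equals $\hat\theta_S$ when $S\supseteq S_0$. For other $S$ it lacks the omitted-variable term: completing the square in the likelihood expansion of [1, Theorem 3.4] gives $\hat\theta_S$. Section 8 shows that the statement with $\check\theta_S$ is false in general. It also derives that statement from Theorem 1 in every case in which it is true.

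### What is new

The main contribution is the proof. The weaker conditions (B) are a by-product.

We bound the total variation distance by the posterior mean of a gradient. We then estimate this mean under the joint Bayesian law of parameter and data. Under that law, given $(\theta,\eta)$, the residuals $Y-X\theta$ are exactly i.i.d. with density $\eta$. We can therefore work with one parameter value at a time.

| Ingredient of [1] | Replacement |
|---|---|
| Marginal likelihood bound, tests and Hellinger contraction (Lemma 4.3, Theorem 3.3, Corollaries 3.1–3.2) | A change of measure (Lemma 1) and the triangle inequality |
| Gaussian tail bounds, truncation and renormalisation of mixtures (Lemmas 3.1, 4.5) | A Poincaré inequality (Lemma 2) |
| Iterative uniform bound on scores (Lemma 4.4) | One integration by parts and Bernstein's inequality (Lemma 3) |
| Uniform expansions by bracketing (Theorems 3.1, 3.4, Lemmas 4.1–4.2) | One Chernoff bound at a fixed parameter (Lemma 4) |

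The uniform expansions and Hellinger rates of [1] are bypassed, and we do not reprove them.

The individual tools have precedents. Lemma 1 is a form of the prior-mass argument that Kleijn [3] calls remote contiguity, and it uses the moment matching of Ghosal and van der Vaart [4]. Lemma 2 is due to Maurey and Pisier [5]. Gradient bounds have been used for Laplace approximations [6, 7]. Rosa [8] uses Stein's method for semiparametric functionals in the bounded-Lipschitz metric. Identity (11) is of the type used in score matching [9] and in Stein's density approach [10].

## 2. Notation and standard facts

Constants $C,c>0$ may change from line to line. They never depend on $n,\theta,\eta$ or $S$. Inequalities are asserted for large $n$.

Every kernel satisfies $|\varphi_\omega^{(j)}(y)|\le C(1+|y|)^j\varphi_\omega(y)$ for $j\le3$, and hence so does every mixture. Thus, uniformly over $\eta\in\mathcal H$,
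$$\eta(y)\le Ce^{-cy^2},\qquad |\rho_\eta^{(j)}(y)|\le C(1+|y|)^{j+1}\quad(j=0,1,2).\tag{2}$$
If $f$ is $C^1$ and $f,f'$ grow polynomially, integration by parts gives
$$\int f'\eta=\int f\rho_\eta\,\eta.\tag{3}$$

We use three textbook facts [11, Chapters 2 and 4]. Let $H$ be an orthogonal projection of rank at most $k$, and let $Z$ be a random vector.

First, the unit sphere of the range of $H$ has a $\frac12$-net with at most $5^k$ points. Hence
$$P(|HZ|>t)\le5^k\sup_{a=Ha,\ |a|=1}P(\langle a,Z\rangle>t/2).\tag{4}$$

Second, if the $Z_i$ are independent, centred and uniformly sub-Gaussian, then (4) and Hoeffding's inequality give
$$P(|HZ|^2>t)\le5^ke^{-ct},\tag{5}$$
where $c$ depends only on the sub-Gaussian constant.

Third, for i.i.d. variables with bounded sub-exponential norm, Bernstein's inequality gives $P(|n^{-1}\sum_iZ_i-EZ_1|>t)\le2e^{-cnt^2}$ for $0\le t\le1$.

Let $\mathbb P$, with expectation $\mathbb E$, be the joint law under which $(\theta,\eta)\sim\Pi$ and then $Y\sim P_{\theta,\eta}$. Posterior expectation is written $\Pi[\,\cdot\mid Y]$. From now on,
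$$R=Y-X\theta,\qquad u=X(\theta-\theta_0),\qquad \varepsilon=Y-X\theta_0=R+u,\qquad H=H_{S_\theta\cup S_0}.$$
Under $P_0$ the $\varepsilon_i$ are i.i.d. with density $\eta_0$. Under $\mathbb P$, given $(\theta,\eta)$, the $R_i$ are i.i.d. with density $\eta$, while $u$ and $H$ are fixed.

## 3. A change of measure, and proofs of (a) and (b)

**Lemma 1.** There is a constant $D$ with the following property. If $T=T_n(\theta,\eta,Y)\ge0$ and $e^{Dm}\,\mathbb ET\to0$, then $\Pi[T\mid Y]\to0$.

*Proof.* Let
$$B=\{S_\theta=S_0,\ \|\theta-\theta_0\|_\infty\le n^{-3},\ \|\eta-\eta_0\|_1\le n^{-2}\}.$$
We check below that
$$\Pi(B)\ge e^{-Dm}.\tag{6}$$
On $B$ we have
$$\|P_{\theta,\eta}-P_0\|\le\sum_i\bigl(\|\eta-\eta_0\|_1+\|\eta_0'\|_1|u_i|\bigr)\le C/n.$$
So $Q=\mathbb P(Y\in\cdot\mid B)$ satisfies both $\|Q-P_0\|\to0$ and $Q\le e^{Dm}\mathbb P(Y\in\cdot)$. The second property gives $E_Q\Pi[T\mid Y]\le e^{Dm}\mathbb ET\to0$. The first turns convergence in $Q$-probability into convergence in $P_0$-probability. It remains to prove (6).

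*Prior mass for $\theta$.* By (A), $\pi_p(0)\ge1/2$. The conditions on $\theta$ therefore have probability at least
$$\tfrac12(A_1p^{-A_3})^{s_0}\,p^{-s_0}\,(\lambda n^{-3})^{s_0}\exp(-\lambda\|\theta_0\|_1-\lambda s_0n^{-3})\ge e^{-Cm}.$$

*Prior mass for $\eta$.* Choose $b=C\sqrt{\log n}$ so that every kernel has mass at most $n^{-3}$ outside $[-b,b]$. For $|y|\le b$, the exponent $x=(y-z)^2/(2\sigma^2)$ is $O(\log n)$. The first $\ell$ terms of the series for $e^{-x}$ then have error at most $(ex/\ell)^\ell\le n^{-3}$, for some $\ell=O(\log n)$. So on $[-b,b]$, $\varphi_\omega(y)$ is within $Cn^{-3}$ of a polynomial in $(z,1/\sigma)$. This polynomial has degree at most $2\ell$ in each variable, and its coefficients depend only on $y$.

By Carathéodory's theorem, the corresponding $(2\ell+1)^2$ moments of a mixing measure of $\eta_0$ are matched by a probability measure $G^*$ on $\Omega$ with $k=O((\log n)^2)$ atoms. Hence $\|f_{G^*}-\eta_0\|_1\le Cbn^{-3}$.

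By the stick-breaking representation [12], $G=\sum_jV_j\prod_{i<j}(1-V_i)\delta_{\omega_j}$. All these variables are independent, $V_j\sim\mathrm{Beta}(1,a)$ with $a$ the total base mass, and $\omega_j$ follows the normalised base measure. Write $G^*$ in the same form, with parameters $(V_j^*,\omega_j^*)_{j\le k}$ and $V_k^*=1$. Each of the $2k$ independent events
$$|V_j-V_j^*|\le n^{-3},\qquad|\omega_j-\omega_j^*|\le n^{-3}\qquad(j\le k)$$
has probability at least $n^{-C}$.

Suppose they all occur. Let $f_j=V_j\varphi_{\omega_j}+(1-V_j)f_{j+1}$ be the mixture built from indices $j,j+1,\dots$, and define $f_j^*$ likewise. Since $\omega\mapsto\varphi_\omega$ is Lipschitz into $L^1$,
$$\|f_j-f_j^*\|_1\le Cn^{-3}+(1-V_j^*)\|f_{j+1}-f_{j+1}^*\|_1,$$
where the last term is absent for $j=k$. Thus $\|f_G-\eta_0\|_1\le C(k+b)n^{-3}\le n^{-2}$. Symmetrising does not increase this distance. The condition on $\eta$ therefore has probability at least $e^{-C(\log n)^3}$. Since $(\log n)^3\le m/\alpha$, this proves (6). ∎

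**Proof of (a).** By (A), $\pi_p(s)\le p^{-A_4s/2}$, so $\mathbb P(|S_\theta|>K\bar s)\le2e^{-A_4Km/2}$. Apply Lemma 1 with $K>\max\{1,2D/A_4\}$. ∎

Now fix any $K$ as in (a) and put $s_n=2K\bar s$. Let $F_n$ be the empirical distribution function of $\varepsilon_1,\dots,\varepsilon_n$, and let $F_0$ be the distribution function of $\eta_0$. Let $\mathcal E$ be the set of $Y$ for which
$$\max_{|S|\le s_n}|H_S\varepsilon|^2\le C_0m,\qquad \frac1n\sum_i\varepsilon_i^6\le C_0,\qquad \int(1+|y|)^3|F_n-F_0|\,dy\le\sqrt{m/n}.\tag{7}$$

For large $C_0$ we have $P_0(\mathcal E)\to1$. For the first condition, use (5) and a union bound over at most $(p+1)^{s_n}$ sets. For the second, use the law of large numbers. For the third, use Markov's inequality, the bound $E_0|F_n-F_0|\le\sqrt{F_0(1-F_0)/n}$ and the fact that $m\to\infty$.

Consequently the event
$$A=\{Y\in\mathcal E,\ |S_\theta|\le K\bar s\}$$
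satisfies $\Pi(A\mid Y)\to1$. On $A$ we have $|S_\theta\cup S_0|\le s_n$.

**Proof of (b).** On $A$, we have $|u|=|H\varepsilon-HR|\le\sqrt{C_0m}+|HR|$. Applying (5) conditionally on $(\theta,\eta)$ gives
$$\mathbb P(A,\ |u|^2>t)\le5^{s_n}e^{-ct}\qquad(t\ge4C_0m).\tag{8}$$
Take $t$ to be a large multiple of $m$ and apply Lemma 1. ∎

Assume (B) from now on.

## 4. Reduction of (c) to a posterior mean

**Lemma 2.** Let $N$ be a Gaussian law with covariance $J^{-1}$. Let $Q$ be a probability measure whose density $f=dQ/dN$ is positive and locally Lipschitz. Then
$$\|Q-N\|\le\sqrt{\pi/2}\int|J^{-1/2}\nabla\log f|\,dQ.$$

*Proof.* After an affine change of variables, $N$ is standard. Take independent $Z,Z'\sim N$ and put $Z_t=Z\sin t+Z'\cos t$. For each $t$, the vector $Z_t$ and its derivative $\dot Z_t$ are independent and standard normal. The path $t\mapsto f(Z_t)$ is Lipschitz. Almost surely, $f$ is differentiable at $Z_t$ for almost every $t$. Since $Ef(Z')=1$,
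$$E|f(Z)-1|\le E|f(Z)-f(Z')|\le\int_0^{\pi/2}E|\langle\nabla f(Z_t),\dot Z_t\rangle|\,dt=\sqrt{\pi/2}\,E|\nabla f(Z)|.$$
Finally, $\nabla f=f\,\nabla\log f$. ∎

Condition on $Y$, $\eta$ and $S_\theta=S$, where $|S|\le K\bar s$. The posterior density of $\theta_S$ is then proportional to $e^{-\lambda\|\theta_S\|_1}\prod_i\eta(R_i)$. Its logarithm has gradient $X_S^T\rho_\eta(R)-\lambda\operatorname{sgn}\theta_S$ almost everywhere. By (1), the log-density of $N_S$ has gradient $X_S^T\{\rho(\varepsilon)-vu\}$.

The difference of the two gradients is $X_S^TW-\lambda\operatorname{sgn}\theta_S$, where
$$W=\rho_\eta(R)-\rho(R+u)+vu.$$
With $J=vX_S^TX_S$ we have
$$|J^{-1/2}X_S^TW|=|H_SW|/\sqrt v\le|HW|/\sqrt v,\qquad |J^{-1/2}\operatorname{sgn}\theta_S|\le C\sqrt{s_n/n}.$$
Apply Lemma 2 and average over the posterior of $(S,\eta)$. By convexity of the norm,
$$\Bigl\|\Pi(\theta\in\cdot\mid Y)-\sum_Sw_SN_S\Bigr\|\le2\Pi(A^c\mid Y)+C\lambda\sqrt{s_n/n}+C\,\Pi\bigl[|HW|1_A\mid Y\bigr].\tag{9}$$
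The first two terms tend to zero. It remains to treat the third.

## 5. The score of a posterior draw

Put $r=m^{1/2}n^{1/6}$ and $\delta=\sqrt{r/n}$. Since $m^3=o(n)$,
$$m=o(r),\qquad r\delta=\sqrt{r^3/n}\to0.$$
By Lemma 1, events of $\mathbb P$-probability at most $e^{-cr}$ have posterior probability tending to zero.

The design assumptions give, whenever $|S_\beta|\le s_n$,
$$\|X\beta\|_\infty\le L\|\beta\|_1\le C\sqrt{s_n/n}\,|X\beta|.\tag{10}$$
In particular, if also $|X\beta|^2\le r$, then $\|X\beta\|_\infty^2\le r^2/n\le\delta$.

For each $\eta$ define
$$g=\rho_\eta-\rho,\qquad h_1=g'-g\rho,\qquad h_2=\rho'-v.$$
Applying (3) to $\eta_0$ and to $\eta$ gives
$$\int h_1\eta_0=\int h_2\eta_0=0,\qquad \int h_1\eta=\int g^2\eta.\tag{11}$$
Thus the squared error of the score is a difference between two expectations of the same function. This lets us control it with a sample average.

Call $(\theta,\eta)$ *good* if
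$$|S_\theta|\le K\bar s,\qquad|u|^2\le r,\qquad\int g^2\eta\le C_1\delta,\qquad\Bigl|\int h_2\eta\Bigr|\le C_1\delta.$$

**Lemma 3.** For a sufficiently large constant $C_1$, we have $\mathbb P(A,\ (\theta,\eta)\text{ not good})\le e^{-cr}$.

*Proof.* By (8) with $t=r$, we may work on $A\cap\{|u|^2\le r\}$. There $\|u\|_\infty\le1$, by (10). Let $h$ be $h_1$ or $h_2$. By (2),
$$|h(y)|\le C(1+|y|)^2,\qquad |h'(y)|\le C(1+|y|)^3.$$
Since $\int h\eta_0=0$, we have $n^{-1}\sum_ih(\varepsilon_i)=-\int h'(F_n-F_0)\,dy$. The mean value theorem, Cauchy–Schwarz and (7) now give
$$\Bigl|\frac1n\sum_ih(R_i)\Bigr|\le\int|h'|\,|F_n-F_0|\,dy+\frac Cn\sum_i|u_i|(1+|\varepsilon_i|)^3\le C_2\delta.$$

Take $C_1=C_2+1$. If $|\int h\eta|>C_1\delta$, then the average on the left differs from $\int h\eta$ by more than $\delta$. Given $(\theta,\eta)$, the $h(R_i)$ are i.i.d. and uniformly sub-exponential, with mean $\int h\eta$. By Bernstein's inequality, this deviation has conditional probability at most $2e^{-cn\delta^2}=2e^{-cr}$. Integrate over the prior and use (11). ∎

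## 6. Proof of (c)

**Lemma 4.** Fix a good $(\theta,\eta)$, and let $E$ denote expectation under $P_{\theta,\eta}$. Suppose that each $Z_i$ is a function of $R_i$ and that
$$|Z_i|\le C(1+|R_i|),\qquad EZ_i^2\le C\delta,\qquad|EZ|^2\le Cr\delta.\tag{12}$$
Then for each fixed $\kappa>0$ we have $P_{\theta,\eta}(|HZ|>\kappa)\le e^{-\kappa r/4}$ for large $n$, uniformly over good parameters.

*Proof.* Let $a$ be a unit vector in the range of $H$. By (10),
$$r^2\|a\|_\infty^2\log n\le Cr^2m/n\to0.$$
So for any fixed $C_3$, we have $e^{|ra_iZ_i|}\le2$ on $\{|R_i|\le C_3\sqrt{\log n}\}$. For large $C_3$, the Gaussian tail in (2) shows that the complementary event contributes at most $1/n\le\delta$ to $E[Z_i^2e^{|ra_iZ_i|}]$. This expectation is therefore at most $C\delta$.

Independence and the inequality $e^x\le1+x+x^2e^{|x|}$ give
$$Ee^{r\langle a,Z\rangle}\le\exp\bigl(r|EZ|+Cr^2\delta\bigr)=e^{o(r)}.$$
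By (4) and Markov's inequality,
$$P_{\theta,\eta}(|HZ|>\kappa)\le5^{s_n}e^{-\kappa r/2+o(r)}\le e^{-\kappa r/4}.\qquad∎$$

We check that $W$ satisfies (12) at every good parameter. By (10), $\|u\|_\infty^2\le\delta$, so the first bound follows from (2). Taylor's formula gives
$$W_i=g(R_i)-u_ih_2(R_i)+O\bigl(u_i^2(1+|R_i|)^3\bigr).$$
Hence $EW_i^2\le C\delta$. Since $g$ is odd and $\eta$ is even, $Eg(R_i)=0$. Therefore
$$|EW_i|\le C(|u_i|\delta+u_i^2)\le C|u_i|\sqrt\delta,$$
and so $|EW|^2\le Cr\delta$.

Lemmas 3 and 4 now show that, for each fixed $\kappa>0$,
$$\mathbb P(A,\ |HW|>\kappa)\le e^{-cr}+e^{-\kappa r/4}.$$

On this rare event a crude moment bound suffices. By (2),
$$|W_i|\le C(1+|R_i|+\|\theta\|_1+\|\theta_0\|_1).$$
Also $\mathbb E\|\theta\|_1^2\le2p^2/\lambda^2$, $\|\theta_0\|_1\le Cm/\lambda$ and $1/\lambda\le p$. Thus $\mathbb E|W|^2\le e^{Cm}$.

Put $T=|HW|\,1\{A,\ |HW|>\kappa\}$. By Cauchy–Schwarz and $m=o(r)$, we have $e^{Dm}\mathbb ET\to0$. Lemma 1 gives
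$$\Pi\bigl[|HW|1_A\mid Y\bigr]\le\kappa+\Pi[T\mid Y]=\kappa+o_{P_0}(1).$$
Since $\kappa$ is arbitrary, (9) proves (c). ∎

This completes the proof of the Bernstein–von Mises theorem. The remaining sections treat selection and the centring.

## 7. Proof of (d)

Let $S=S_\theta\supsetneq S_0$ with $|S|=s_0+k\le K\bar s$. We compare $\theta$ with the vector $\theta'$ that is supported in $S_0$ and satisfies $X\theta'=H_{S_0}X\theta$. Put
$$d=X(\theta-\theta')=(H_S-H_{S_0})u,\qquad \zeta_S=|(H_S-H_{S_0})\rho(\varepsilon)|,$$
$$\widetilde W=W+\int_0^1\{\rho_\eta(R+td)-\rho_\eta(R)-tvd\}\,dt.$$
Since $Y-X\theta'=R+d$ and $\langle d,u\rangle=|d|^2$, the log-likelihood ratio of $\theta$ to $\theta'$ is
$$\Bigl\langle d,\int_0^1\rho_\eta(R+td)\,dt\Bigr\rangle=\langle d,\widetilde W+\rho(\varepsilon)\rangle-\frac v2|d|^2.\tag{13}$$

At a good parameter we have $|d|^2\le r$ and $\|d\|_\infty^2\le\delta$. Moreover,
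$$\widetilde W_i-W_i=\tfrac12d_i\{\rho_\eta'(R_i)-v\}+O\bigl(d_i^2(1+|R_i|)^3\bigr).$$
By (3) and Cauchy–Schwarz, $\int(\rho_\eta'-v)\eta=\int(h_2+g\rho_\eta)\eta=O(\sqrt\delta)$. So $\widetilde W_i-W_i$ has mean $O(|d_i|\sqrt\delta)$ and second moment $O(\delta)$. Together with (2), this shows that $\widetilde W$ satisfies (12). By Lemmas 1, 3 and 4, we may discard the event $|H\widetilde W|>1$.

By (10) and (B), $\lambda\|\theta-\theta'\|_1\le|d|$. When $|H\widetilde W|\le1$, equation (13) therefore shows that $e^{-\lambda\|\theta\|_1}\prod_i\eta(R_i)$ is at most its value at $\theta'$ multiplied by
$$\exp\Bigl\{(\zeta_S+2)|d|-\frac v2|d|^2\Bigr\}\le\exp\Bigl\{\frac{(\zeta_S+2)^2}v-cn|\theta_{S\setminus S_0}|^2\Bigr\}.$$
Here we used $|d|\ge\psi(s_n)\sqrt n\,|\theta_{S\setminus S_0}|$.

The map $\theta_S\mapsto(\theta'_{S_0},\theta_{S\setminus S_0})$ is a shear, so its Jacobian is one. Integrating over these variables and over $\eta$ gives
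$$\Pi(S_\theta=S,\ |H\widetilde W|\le1\mid Y)\le w_{S_0}\frac{\pi_p(s_0+k)\binom p{s_0}}{\pi_p(s_0)\binom p{s_0+k}}\Bigl(\frac{C\lambda}{\sqrt n}\Bigr)^ke^{(\zeta_S+2)^2/v}.\tag{14}$$

Under $P_0$ the $\rho(\varepsilon_i)$ are centred and sub-Gaussian, and $H_S-H_{S_0}$ has rank $k$. By (5), there is $K_0$, depending only on $\eta_0$, such that
$$P_0\{(\zeta_S+2)^2/v>K_0k\log p\}\le(5/p^2)^k.$$
There are $\binom{p-s_0}k\le p^k$ sets $S$ for each $k$. So, with probability tending to one, none of these events occurs.

Finally,
$$\binom{p-s_0}k\binom p{s_0}\Big/\binom p{s_0+k}=\binom{s_0+k}k\le p^k.$$
With probability tending to one, the sum of (14) over $S$ is therefore at most
$$\sum_{k\ge1}\bigl(C\lambda n^{-1/2}p^{1+K_0-A_4}\bigr)^k.$$
This tends to zero if $A_4>K_{\rm sel}:=1+K_0$. Sets with $|S|>K\bar s$ are handled by (a). ∎

## 8. The centring in [1]

Let $\check N_S$ be $N_S$ with its mean $\hat\theta_S$ replaced by $\check\theta_S$. Put $b_S=|H_SX_{S^c}\theta_{0,S^c}|$.

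**Proposition 2.** Under (A) and (B),
$$\Bigl\|\Pi(\theta\in\cdot\mid Y)-\sum_Sw_S\check N_S\Bigr\|\to0\quad\Longleftrightarrow\quad\sum_Sw_S\min\{1,b_S\}\to0.$$
The condition on the right holds for orthogonal designs. It also holds under the beta-min condition
$$\min_{j\in S_0}|\theta_{0,j}|>\frac C{\psi(s_n)}\sqrt{\frac{s_n\log p}n}$$
with $C$ sufficiently large. It can fail under the hypotheses of [1, Theorem 3.5].

*Proof.* By (a), only sets with $|S|\le K\bar s$ matter. For these,
$$X_S(\hat\theta_S-\check\theta_S)=H_SX_{S^c}\theta_{0,S^c}.$$
Thus $N_S$ and $\check N_S$ have the same covariance, and their means are at Mahalanobis distance $\sqrt v\,b_S$. So $\|N_S-\check N_S\|$ lies between two constant multiples of $\min\{1,b_S\}$. Components with different supports are mutually singular, and the equivalence follows from (c).

For an orthogonal design, every $b_S$ is zero. Under the beta-min condition, (a) and (b) give $\Pi(S_\theta\supseteq S_0\mid Y)\to1$, and $b_S=0$ whenever $S\supseteq S_0$.

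For a counterexample, take $p=n$, $\lambda=1$, $\eta_0=N(0,\sigma_1^2)$ and $\pi_p(s)\propto p^{-as}$ with $a>K_{\rm sel}$. Let $z_1,\dots,z_n$ be the discrete cosine basis, scaled so that $|z_j|^2=n$. These vectors are orthogonal and their entries are bounded by $\sqrt2$. Set
$$X=(z_1,\ z_1+z_2,\ z_3,\dots,z_n),\qquad\theta_0=(1,n^{-1/2},0,\dots,0).$$
Then $\psi(s)>1/2$ for all $s$, and all hypotheses of [1, Theorem 3.5] hold.

If the true coefficient were $(1,0,\dots,0)$ instead, parts (b) and (d) would give $w_{\{1\}}\to1$. The two data laws are Gaussian with covariance $\sigma_1^2I$, and their means are at distance $\sqrt2$. They are therefore mutually contiguous. Since $w_{\{1\}}$ is a function of the data alone, $w_{\{1\}}\to1$ under $\theta_0$ as well. But
$$b_{\{1\}}=n^{-1/2}\,|H_{\{1\}}(z_1+z_2)|=1.\qquad∎$$

## References

1. M. Chae, L. Lin and D. B. Dunson. Bayesian sparse linear regression with unknown symmetric error. arXiv:1608.02143. Journal version: *Information and Inference* (2019), doi:10.1093/imaiai/iay022.
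2. K. Lee, M. Chae and L. Lin. Bayesian high-dimensional semi-parametric inference beyond sub-Gaussian errors. arXiv:2008.13174.
3. B. J. K. Kleijn. On the frequentist validity of Bayesian limits. arXiv:1611.08444.
4. S. Ghosal and A. W. van der Vaart. Entropies and rates of convergence for maximum likelihood and Bayes estimation for mixtures of normal densities. *Annals of Statistics* 29 (2001), 1233–1263.
5. G. Pisier. Probabilistic methods in the geometry of Banach spaces. In *Probability and Analysis*, Lecture Notes in Mathematics 1206, Springer, 1986.
6. J. H. Huggins, T. Campbell, M. Kasprzak and T. Broderick. Practical bounds on the error of Bayesian posterior approximations: a nonasymptotic approach. arXiv:1809.09505.
7. M. Kasprzak, R. Giordano and T. Broderick. How good is your Laplace approximation of the Bayesian posterior? Finite-sample computable error bounds for a variety of useful divergences. arXiv:2209.14992.
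8. P. Rosa. Semiparametric Bernstein–von Mises theorems from Stein's method. arXiv:2609.37939.
9. A. Hyvärinen. Estimation of non-normalized statistical models by score matching. *Journal of Machine Learning Research* 6 (2005), 695–709.
10. C. Ley and Y. Swan. Stein's density approach and information inequalities. arXiv:1210.3921.
11. R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, 2018.
12. J. Sethuraman. A constructive definition of Dirichlet priors. *Statistica Sinica* 4 (1994), 639–650.
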